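\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\av}{\mathrm{av}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\Box$\bigskip}

\title{On Classifying Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether the Markov property of a real valued process can be recognized from one sample path, when the process is only known to be stationary and ergodic. We construct a scheme which decides, from observations at one fixed spacing and with finitely many errors, whether they come from a generalized diffusion on the line. No smoothness and no mixing is assumed. When the path is observed continuously, the diffusions in $\R^d$ can be classified if and only if $d=1$.
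\end{abstract}

\section{Introduction and Statement of Results}

Let $\G$ be a class of stationary and ergodic processes. These will be either sequences $\{X_k\}_{k\in\mathbb Z}$ or processes $\{X_t\}_{t\in\R}$ with continuous paths. The \emph{record} at time $n$ is $(X_t:0\le t\le n)$, and a \emph{scheme} is a sequence of Borel functions $g_n$ of the record with values YES and NO. A scheme is a \emph{pointwise classification} for $\G$ if, for every stationary and ergodic process of the given kind, it is almost surely correct about membership in $\G$ for all large $n$. It is a \emph{classification in probability} if the probability of a correct answer always tends to one. It has \emph{level} $\alpha$ if
$$
P(g_n=\mbox{NO for some } n)\le\alpha\quad\mbox{for every process in }\G .
$$

For finite alphabets the status of the Markov property is understood. Bailey (1976) classified the independent processes and indicated how to treat mixing Markov chains of a fixed order. Morvai and Weiss (2005) showed that no classification exists when the order is left free, and none for the finitarily Markovian processes. For real valued sequences Morvai and Weiss (2011) classified independence, that is, order zero. At order one there is a new difficulty, since the remote digits of a real number can store the past. Indeed, conditional independence given a real variable has no consistent test; see Shah and Peters (2020), Boeken {\it et al.} (2026) and Sutherland (2026).

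Our subject is the most widely used family of real valued Markov processes, the diffusions. Whether discrete observations can reveal that they come from a diffusion was asked by Florens, Renault and Touzi (1998) and by A\"{\i}t-Sahalia (2002). They work with the transition law of a Markov chain, through its spectrum and its total positivity respectively. A\"{\i}t-Sahalia, Fan and Jiang (2010) test the Markov property itself, for $\beta$-mixing processes with smooth transition densities. We answer the question among all stationary and ergodic processes. Write $\F_t=\sigma(X_r:r\le t)$. The \emph{sample} of a continuous time process is its restriction to the integers.

\bigskip\noindent
{\bf Definition:} A stationary process with continuous paths in $\R^d$ is a \emph{diffusion} if it is strong Markov. That is, there is a probability kernel $x\mapsto P_x$ such that for every $(\F_{t+})$-stopping time $T\ge0$ the conditional law of $(X_{T+t})_{t\ge0}$ given $\F_{T+}$ is $P_{X_T}$ on $\{T<\infty\}$.

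\bigskip
We recall some classical facts (It\^o and McKean (1965), Chapters 4 and 5; Kotani and Watanabe (1982)). Let $\mu$ be a probability measure on $\R$. Take a Brownian motion with generator $d^2/dx^2$ and local time $\ell^x_t$, and change time by the inverse of $\int \ell^x_t\,\mu(dx)$. The result is a reversible Markov process with stationary law $\mu$, the \emph{gap diffusion} of $\mu$. Let $Q_t$ be its semigroup on $L^2(\mu)$ and $G_\lambda=\int_0^\infty e^{-\lambda t}Q_t\,dt$. For bounded $g$, the function $G_\lambda g$ is the unique bounded continuous solution on $\R$ of
\begin{equation}\label{string}
h''=(\lambda h-g)\,\mu
\end{equation}
in the sense of distributions. Moreover $G_\lambda$ has a kernel $a_\lambda(x\wedge y)\,b_\lambda(x\vee y)$ with respect to $\mu$, where $a_\lambda>0$ is nondecreasing and $b_\lambda>0$ is nonincreasing.

\bigskip\noindent
{\bf Definition:} Let $m$ be a probability measure on $\R$, the \emph{speed}. Let $s$ be a nondecreasing real function on a Borel set of full $m$-measure, the \emph{scale}. Let $\{Y_t\}$ be the stationary gap diffusion of $\mu=m\circ s^{-1}$. Given $\{Y_t\}$, draw the $X_k$ independently from $m$ conditioned on $\{s=Y_k\}$. (If $s$ is strictly increasing, then simply $X_k=s^{-1}(Y_k)$.) We call $\{X_k\}$ a \emph{sampled generalized diffusion}, and write $\D$ for the class of these sequences.

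\bigskip\noindent
{\bf Definition:} A stationary real sequence is a \emph{monotone Markov chain} if for every $y$ there is a nondecreasing $\gamma_y:\R\to[0,1]$ with $P(X_1>y\,|\,\F_0)=\gamma_y(X_0)$.

\begin{example}
A nonconstant ergodic diffusion on the line is regular. By the theorem on scale and speed (Kallenberg (2002), Chapter 23) it equals $s^{-1}(Y_t)$ with $s$ continuous and strictly increasing. So its sample belongs to $\D$. The spacing of the observations does not matter, since changing it multiplies $s$ by a constant. This covers diffusions given by stochastic differential equations as well as sticky, skew and singular ones.
\end{example}

\begin{example}
Suitable discrete $m$ give the birth and death processes, and constant $s$ gives the independent sequences. If $m$ is uniform on $[0,1]$ and $s(x)=x+1_{\{x\ge1/2\}}$, then $s^{-1}(Y_t)$ is a Brownian motion with a semipermeable barrier, cf.\ Lejay (2016). This process is continuous and Markov, but not strong Markov: at the barrier it remembers from which side it came.
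\end{example}

Our main result is the following.

\begin{theorem}\label{thm1}
For every $\alpha>0$ the class $\D$ has a pointwise classification of level $\alpha$ among all stationary and ergodic real sequences. The same holds for the class of ergodic monotone Markov chains.
\end{theorem}

\begin{corollary}
A single scheme, fed with observations at any fixed spacing, eventually accepts every ergodic diffusion on the line and eventually rejects every stationary and ergodic real sequence that is not a first order Markov chain.
\end{corollary}

With a continuous record the diffusions themselves can be singled out, but only on the line.

\begin{theorem}\label{thm2}
Consider the stationary and ergodic processes with continuous paths in $\R^d$.
\begin{itemize}
\item If $d=1$, then for every $\alpha>0$ the diffusions have a pointwise classification of level $\alpha$.
\item If $d\ge2$, then no scheme says YES with probability tending to one for all diffusions and NO with probability tending to one for all processes that are not Markov. The same is true for schemes that see only the sample, even if they need to reject only processes whose sample is ergodic and not Markov.
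\end{itemize}
\end{theorem}

The class $\D$ in Theorem~\ref{thm1} cannot be replaced by either of the two obvious candidates, one larger and one smaller.

\begin{theorem}\label{thm3}
Among the stationary and ergodic real sequences, there is no classification in probability for the first order Markov chains, and none for the samples of ergodic diffusions.
\end{theorem}

\begin{remark}
Weak limits of members of $\D$ need not be Markov, as the sign of a diffusion shows, and $\D$ contains arbitrarily slowly mixing processes. So Theorem~\ref{thm1} does not follow from criteria based on weak closures, such as those of Nobel (2006) and Ryabko (2012). We test the Markov property together with monotonicity, and then test the resolvent of the unobserved continuous time process. Lemmas~\ref{lemD} and~\ref{lemconv} give a necessary and sufficient condition on this resolvent. We claim no rate for the time at which a false hypothesis is rejected.
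\end{remark}

\begin{remark}
Several ingredients come from earlier work. The link between total positivity and continuity of paths is due to Karlin and McGregor (1959), and kernels of the form $u(x\wedge y)v(x\vee y)$ go back to Gantmacher and Krein (2002). Passing to the logarithm of a reversible transition operator is the approach of Florens, Renault and Touzi (1998). Hore {\it et al.} (2025) use monotonicity to test conditional independence from independent observations. We borrow forward and backward martingales from Lyons and Zheng (1988), and a coupling used by Hobson (1998) and Lowther (2009). The negative results adapt the alternation of Morvai and Weiss (2005), in its Baire category form, and the weak$^*$ approximation of Sutherland (2026). The first half of Theorem~\ref{thm3} is a time series version of Sutherland's result.
\end{remark}

\section{Proofs}

\noindent
{\bf Definition:} A \emph{check} is a family of events $V_n(\eps)$, for $n\ge1$ and $\eps\in\{1/2,1/4,\dots\}$, where $V_n(\eps)$ is determined by the record at time $n$. It is \emph{safe} for $\G$ if, for every $\eps$ and every process in $\G$, almost surely only finitely many $V_n(\eps)$ occur, and $P(\bigcup_nV_n(\eps))\le12\eps$. It \emph{fires} on a path if, for every sufficiently small $\eps$, the event $V_n(\eps)$ occurs for all large $n$.

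\begin{lemma}\label{lemcheck}
Suppose that countably many checks are safe for $\G$, and that for every stationary and ergodic process outside $\G$ almost surely one of them fires. Then $\G$ has a pointwise classification of level $\alpha$ for every $\alpha>0$.
\end{lemma}
\pf List the checks as $V^1,V^2,\dots$, each of them infinitely often. Put $\eps_i=2^{-i-i_0}$, where $12\cdot2^{-i_0}\le\alpha$. Let $g_n=$ NO if $V^i_n(\eps_i)$ occurs for some $i\le n$, and YES otherwise. For a process in $\G$ the probability of ever saying NO is at most $\sum12\eps_i\le\alpha$. By the Borel--Cantelli lemma only finitely many $i$ ever cause a NO, and each does so finitely often. A check that fires is listed with arbitrarily small $\eps_i$, so it forces NO for all large $n$. \qed

Most checks will use averages $\av_n\xi_t$, taken over $t_0\le t<t_0+n$ with counting or Lebesgue measure, where $t_0$ is fixed. Such an average needs the record up to time $n$ plus a constant. We leave the resulting delay out of the notation. We also take $V_n(\eps)$ to be empty for $n<n_0$, where $n_0$ depends only on the check and on $\eps$. It is chosen large enough for the applications of Lemma~\ref{lemazuma} in the Appendix.

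\begin{lemma}\label{lemmono}
Let $\{X_k\}$ be a stationary real sequence. Let $C$ consist of the rationals and the atoms of $X_0$, and let $\mathcal A$ be the countable algebra generated by the events $\{X_k\le q\}$ with $k\le0$ and $q$ rational. Suppose that
\begin{equation}\label{mono}
\begin{split}
&P(A,X_0\le x,X_1>y)\,P(B,X_0\ge x)\\
&\qquad\le P(B,X_0\ge x,X_1>y)\,P(A,X_0\le x)
\end{split}
\end{equation}
for all $x\in C$, all rational $y$ and all $A,B\in\mathcal A$. Then $\{X_k\}$ is a monotone Markov chain.
\end{lemma}
\pf By approximation (\ref{mono}) holds for all $A,B\in\F_0$. Fix a rational $y$ and put $p=P(X_1>y\,|\,\F_0)$. Let $\gamma(x)$ be the essential supremum of $p$ on $\{X_0\le x\}$, or $0$ if this event is null. Then $\gamma$ is nondecreasing. By (\ref{mono}), almost surely the following holds for all $x\in C$:
$$
X_0\le x\ \Rightarrow\ p\le\gamma(x),\qquad X_0\ge x\ \Rightarrow\ p\ge\gamma(x).
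$$
Hence $p=\gamma(X_0)$ whenever $X_0\in C$ or $\gamma$ is continuous at $X_0$. The remaining values form a countable set that contains no atom. Irrational $y$ follow by monotone limits. \qed

\begin{lemma}\label{lemmonocheck}
Let $\delta=1$ in discrete time, and let $\delta>0$ be fixed in continuous time. There are countably many checks with these two properties.
\begin{enumerate}
\item They are safe for the class of real processes such that, for every $y$, we have $P(X_\delta>y\,|\,\F_0)=\gamma_y(X_0)$ with $\gamma_y:\R\to[0,1]$ nondecreasing.
\item If the process is ergodic and $\{X_{k\delta}\}$ is not a monotone Markov chain, then almost surely one of them fires.
\end{enumerate}
\end{lemma}
\pf A check is specified by a rational $y$, two events $A,B$ from the algebra $\mathcal A$ of the sequence $\{X_{k\delta}\}$, and a threshold $x$. The threshold is either a rational constant or the observed value $X_r$ at a fixed rational time $r\ge0$ (an integer in discrete time). Let $A_t,B_t$ be the events shifted by time $t$. Choose $t_0\ge r$ so that $A_{t_0}$ and $B_{t_0}$ involve only nonnegative times. Put
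\begin{align*}
a_n&=\av_n1_{\{A_t,\,X_t\le x\}},& a'_n&=\av_n1_{\{A_t,\,X_t\le x,\,X_{t+\delta}>y\}},\\
b_n&=\av_n1_{\{B_t,\,X_t\ge x\}},& b'_n&=\av_n1_{\{B_t,\,X_t\ge x,\,X_{t+\delta}>y\}},
\end{align*}
and let $V_n(\eps)=\{a'_nb_n-b'_na_n>2\eps\}$.

Take a process as in the first statement and put $c=\gamma_y(x)$. This is $\F_{t_0}$-measurable. For $t\ge t_0$ both
$$
1_{\{A_t,\,X_t\le x\}}(1_{\{X_{t+\delta}>y\}}-c)\quad\mbox{and}\quad 1_{\{B_t,\,X_t\ge x\}}(c-1_{\{X_{t+\delta}>y\}})
$$
have nonpositive conditional expectation given $\F_t$. Their averages are $a'_n-ca_n$ and $cb_n-b'_n$. Since
$$
a'_nb_n-b'_na_n=(a'_n-ca_n)b_n+(cb_n-b'_n)a_n,
$$
one of these averages exceeds $\eps$ on $V_n(\eps)$. Lemma~\ref{lemazuma} now gives safety.

For the second statement, Lemma~\ref{lemmono} provides $x\in C$, $y$, $A$ and $B$ for which (\ref{mono}) fails. By the ergodic theorem the four averages converge to the four probabilities, so $a'_nb_n-b'_na_n$ has a positive limit. It remains to see that an atom $x$ is almost surely available as a threshold. The event that $X_r=x$ for arbitrarily large rational $r$ has positive probability and is invariant under rational shifts. In continuous time the shifts act continuously on $L^2$, so it is invariant under all shifts up to null sets. In either case it has probability one. \qed

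We turn to the class $\D$. Define continuous functions on $[-1,1]$ by
$$
\chi(z)=\max(-z,0),\qquad
\psi_\lambda(z)=\left\{\begin{array}{ll}(\lambda-\log z)^{-1}&\mbox{if }z>0\\ 0&\mbox{if }z\le0.\end{array}\right.
$$
A reversible Markov chain with marginal $m$ has a self-adjoint transition operator $K$ on $L^2(m)$, and we put $R_\lambda=\psi_\lambda(K)$. For intervals, $I<J$ means that every point of $I$ lies to the left of every point of $J$. A \emph{rational interval} is a bounded open interval with rational ends.

\begin{lemma}\label{lemD}
Every process in $\D$ is a reversible monotone Markov chain with $\chi(K)=0$. There are versions of the functions $R_\lambda1_J$, defined on the domain of $s$ and with values in $[0,1/\lambda]$, such that
\begin{equation}\label{tp}
R_\lambda1_J(x)\,R_\lambda1_{J'}(x')\ge R_\lambda1_{J'}(x)\,R_\lambda1_J(x')
\end{equation}
for all $x<x'$ and all intervals $J<J'$.
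\end{lemma}
\pf Let $S:L^2(\mu)\to L^2(m)$ be the isometry $Sf=f\circ s$. Since $Y_k=s(X_k)$, the sequence is Markov with $K=SQ_1S^*$. This operator is self-adjoint and nonnegative definite. By the spectral theorem $G_\lambda=\psi_\lambda(Q_1)$. As $\psi_\lambda(0)=0$, it follows that $R_\lambda=SG_\lambda S^*$. So $R_\lambda$ has the kernel
$$
w(x\wedge y)\,b_\lambda(s(x))\,b_\lambda(s(y)),\qquad w=(a_\lambda/b_\lambda)\circ s,
$$
with respect to $m$. The function $w$ is positive and nondecreasing. Hence $w(x\wedge y)w(x'\wedge y')\ge w(x\wedge y')w(x'\wedge y)$ for $x<x'$ and $y<y'$, and integration gives (\ref{tp}).

Take complementary half lines $J<J'$. Then $R_\lambda1_J+R_\lambda1_{J'}=1/\lambda$, so (\ref{tp}) says that $R_\lambda1_{J'}$ is nondecreasing. Therefore $\lambda R_\lambda$ preserves the nondecreasing functions with values in $[0,1]$. These form a closed subset of $L^2(m)$. Since $(kR_k)^k\to K$ strongly, $K$ preserves them as well. \qed

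The next lemma is the converse. Put
$$
\Delta(f,f';g,g')=\langle f,R_1g\rangle\langle f',R_1g'\rangle-\langle f,R_1g'\rangle\langle f',R_1g\rangle .
$$

\begin{lemma}\label{lemconv}
A stationary and ergodic reversible Markov chain belongs to $\D$ if, for all rational intervals and all integers $k\ge1$,
\begin{align}
\langle1_I,\chi(K)1_I\rangle&\le0,\label{c1}\\
\langle1_I,R_k1_J\rangle&\ge0,\label{c2}\\
\Delta(1_I,1_{I'};1_J,1_{J'})&\ge0\quad\mbox{whenever } I<I' \mbox{ and } J<J'.\label{c3}
\end{align}
\end{lemma}
\pf The operator $\chi(K)$ is nonnegative definite, so (\ref{c1}) forces $\chi(K)=0$. Thus the spectrum of $K$ lies in $[0,1]$. By (\ref{c2}) every $R_k$ maps nonnegative functions to nonnegative functions. By ergodicity $K$ fixes only the constants.

\medskip\noindent{\it Step 1: reduction to Lebesgue measure.}
Call a pair $f,f'$ of bounded nonnegative functions \emph{ordered} if, for some $z$, $f$ vanishes on $(z,\infty)$ and $f'$ vanishes on $(-\infty,z)$. We claim that $\Delta(f,f';g,g')\ge0$ when both pairs are ordered. For pairs with disjoint compact supports this follows from (\ref{c3}) by multilinearity and approximation in $L^2(m)$. In general, split off from $f$ and $f'$ their multiples of $1_{\{z\}}$. The term that contains $1_{\{z\}}$ twice vanishes, and the other terms are limits of terms with disjoint compact supports. The pair $g,g'$ is treated in the same way.

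Let $q:(0,1)\to\R$ be the quantile function of $m$, and let $Lf=f\circ q$. This is an isometry of $L^2(m)$ into $L^2(0,1)$. Put $\tilde K=LKL^*$, so that $\psi_k(\tilde K)=LR_kL^*$. For intervals $I<I'$ in $(0,1)$ the pair $L^*1_I,L^*1_{I'}$ is ordered. So $\tilde K$ has all the properties of $K$ listed above, with (\ref{c3}) valid for all subintervals of $(0,1)$. Until the end of the proof we work on $(0,1)$, write $R_k$ for $\psi_k(\tilde K)$, and put $R=R_1$. Let $\rho$ be the symmetric probability measure on $(0,1)^2$ with $\rho(I\times J)=\langle1_I,R1_J\rangle$.

\medskip\noindent{\it Step 2: the kernel of $R$.}
By the spectral theorem $R=\sum_{j\ge1}R_2^j$, and $(2R_2)^j$ converges strongly to the projection on the constants. Hence $R1_J>0$ almost everywhere, for every nondegenerate interval $J$. By (\ref{c3}) and Lebesgue's differentiation theorem, for $J<J'$ the ratio $R1_{J'}/R1_J$ has a nondecreasing version. In particular $R1_{(a,1)}$ is nondecreasing and $R1_{(0,a)}$ is nonincreasing, since their sum is $1$.

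Let $0<a<b<1$, $J=(a,b)$ and $J'=(b,1)$. Let $c$ be the right limit of the ratio at $a$. Then $cR1_J\le R1_{J'}$ on $J$. By the domination principle (Lemma~\ref{lemdom}) the same inequality holds almost everywhere. On $(0,a)$ the opposite inequality holds by monotonicity of the ratio. So on $(0,a)$ the function $R1_{(b,1)}$ is a constant multiple of $R1_{(a,1)}$, for every $b>a$. This says that $\rho$ is a product measure on $(0,a)\times(a,1)$. Its density there is a positive multiple of $R1_{(a,1)}(x)R1_{(0,a)}(y)$.

Any two of these rectangles overlap, so their factors agree up to reciprocal constants. We obtain a nondecreasing $u>0$ and a nonincreasing $v>0$ on $(0,1)$ such that $\rho$ has density $u(x)v(y)$ on $\{x<y\}$. We take $u$ and $v$ right continuous. For $I<J<J'$, condition (\ref{c3}) gives
$$
\rho(J\times J)\le\frac{\rho(I\times J)\,\rho(J\times J')}{\rho(I\times J')}=\int_Ju\int_Jv .
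$$
On compact parts of $(0,1)$ this is $O(|J|^2)$. Hence $\rho$ gives no mass to the diagonal, and $R$ has the kernel $u(x\wedge y)v(x\vee y)$.

\medskip\noindent{\it Step 3: the scale.}
Put $A(x)=\int_0^xu$ and $B(x)=\int_x^1v$. The identity $R1=1$ reads $vA+uB=1$, and by right continuity this holds everywhere. Taking Stieltjes differentials gives $A\,dv+B\,du=0$. So there is a nondecreasing right continuous function $s$ on $(0,1)$ with
$$
du=A\,ds,\qquad dv=-B\,ds .
$$
Let $g$ be bounded, and put
$$
h(x)=v(x)\int_0^xug+u(x)\int_x^1vg,\qquad c(x)=A(x)\int_x^1vg-B(x)\int_0^xug .
$$
Then $h=Rg$ is bounded. Differentiation gives $dh=c\,ds$, and $c'=h-g$ almost everywhere. Also
$$
|c(x)|\le2\|g\|_\infty A(x)B(x)=2\|g\|_\infty\,\rho((0,x)\times(x,1)),
$$
which tends to $0$ at both ends. Thus $c(x)=\int_0^x(h-g)$ on $[0,1]$, with $c(0)=c(1)=0$.

\medskip\noindent{\it Step 4: identification.}
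Let $\mu$ be the image of Lebesgue measure under $s$, let $F$ be its distribution function, and let $Sf=f\circ s$. Define
$$
H(y)=h(1/2)+\int_{s(1/2)}^yc(F(z))\,dz,\qquad y\in\R .
$$
The map $F$ carries Lebesgue measure on $(s(0+),s(1-))$ to $ds$, so $H\circ s=h$. The function $H$ is affine across the jumps of $s$ and constant beyond its range, so it is bounded. For almost every $y$,
$$
H'(y)=\int_{\{s\le y\}}(h-g)\,dx=\int_{(-\infty,y]}(H-S^*g)\,d\mu .
$$
By the uniqueness in (\ref{string}), $H=G_1S^*g$. Hence $\psi_1(\tilde K)=SG_1S^*=\psi_1(SQ_1S^*)$. As $\psi_1$ is injective on $[0,1]$, we get $\tilde K=SQ_1S^*$.

Finally, $R1_{(a,1)}$ is a function of $q$, and it equals $B(a)u$ on $(0,a)$. Letting $a\to1$ we see that $u$, and hence $s$, is constant on every open interval on which $q$ is constant. So $s=s_0\circ q$ almost everywhere, where $s_0$ is nondecreasing on a set of full $m$-measure. Then $K=L^*\tilde KL$ is the transition operator belonging to speed $m$ and scale $s_0$. \qed

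\noindent{\bf Proof of Theorem~\ref{thm1}:}
The statement on monotone chains follows from Lemmas~\ref{lemcheck} and~\ref{lemmonocheck}. For $\D$ we use three families of checks. The first is that of Lemma~\ref{lemmonocheck}, which is safe by Lemma~\ref{lemD}.

The second family tests reversibility. For rational intervals $I,J$ let $V_n(\eps)$ be the event
$$
\Bigl|\av_n\bigl(1_I(X_t)1_J(X_{t+1})-1_J(X_t)1_I(X_{t+1})\bigr)\Bigr|>3\eps .
$$
For a reversible chain put $f=1_I\cdot K1_J$. Then $1_I(X_t)1_J(X_{t+1})-f(X_t)$ is a martingale difference, and $1_J(X_t)1_I(X_{t+1})-f(X_{t+1})$ is a martingale difference in reversed time. The average of $f(X_t)-f(X_{t+1})$ is at most $1/n$ in absolute value. So Lemma~\ref{lemazuma}, applied with both signs and in both directions of time, shows that the check is safe.

The third family tests (\ref{c1})--(\ref{c3}). For $\phi\in\{\chi,\psi_1,\psi_2,\dots\}$ and each $\eps$, fix a polynomial $p(z)=\sum p_kz^k$ with $|p-\phi|\le\eps^2$ on $[-1,1]$. Put
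$$
T_n(I,J,\phi)=\av_n\Bigl(1_I(X_t)\sum_kp_k1_J(X_{t+k})\Bigr).
$$
The three types of checks are the events
$$
T_n(I,I,\chi)>2\eps,\qquad T_n(I,J,\psi_k)<-2\eps,
$$
and, for $I<I'$ and $J<J'$,
$$
T_n(I,J,\psi_1)T_n(I',J',\psi_1)-T_n(I,J',\psi_1)T_n(I',J,\psi_1)<-16\eps .
$$

To prove safety, take a process in $\D$. Using the versions from Lemma~\ref{lemD}, put
$$
T^*_n(I,J,\phi)=\av_n\bigl(1_I(X_t)\,(\phi(K)1_J)(X_t)\bigr).
$$
These numbers lie in $[0,1]$ and vanish for $\phi=\chi$. Summing (\ref{tp}) over all pairs of observations, one in $I$ and one in $I'$, shows that the above determinant formed with $T^*_n$ is nonnegative. So the $T_n^*$ satisfy the analogues of (\ref{c1})--(\ref{c3}) exactly, however far the empirical distribution may be from $m$.

Let $e=(p(K)-\phi(K))1_J$. Then $E|e(X_0)|\le\eps^2$ by the spectral theorem, and
$$
|T_n-T^*_n|\le|\av_n\xi_t|+\av_n|e(X_t)|,
$$
where
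$$
\xi_t=1_I(X_t)\Bigl(\sum_kp_k1_J(X_{t+k})-(p(K)1_J)(X_t)\Bigr).
$$
Here $E(\xi_t\,|\,\F_t)=0$, so Lemma~\ref{lemazuma} applies to $\pm\xi_t$, with constants that depend only on $p$. By the maximal ergodic inequality, $\sup_n\av_n|e(X_t)|\le\eps$ outside an event of probability $\eps$. By the ergodic theorem, $\av_n|e(X_t)|$ has a limit that is at most $\eps^2<\eps$. Consequently $|T_n-T^*_n|\le2\eps$ holds for all $n\ge n_0$ with probability at least $1-3\eps$, and for all large $n$ almost surely. Each check involves at most four of the $T_n$, and errors of $2\eps$ change the determinant by at most $16\eps$. So the third family is safe.

Now take an ergodic sequence outside $\D$. If it is not a monotone Markov chain, then a check of the first family fires. If it is a Markov chain that is not reversible, then the law of $(X_0,X_1)$ is not symmetric, and a check of the second family fires. Otherwise one of the inequalities (\ref{c1})--(\ref{c3}) fails, by Lemma~\ref{lemconv}. Almost surely $T_n(I,J,\phi)\to\langle1_I,p(K)1_J\rangle$, which is within $\eps^2$ of $\langle1_I,\phi(K)1_J\rangle$. So a check of the third family fires. Lemma~\ref{lemcheck} now gives the theorem. \qed

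We pass to continuous time. Let $\{X_t\}$ be a nonconstant stationary and ergodic real process with continuous paths. The infimum $l$ and the supremum $r$ of the path are almost surely constant. The path goes above and below every $x\in(l,r)$ at arbitrarily large times. Each end point is either never visited or visited at arbitrarily large times. Let $\mathcal S$ consist of $(l,r)$ and the end points that are visited. For $x\in\mathcal S$ let $T_x$ be the first time $t\ge0$ with $X_t=x$, and let $P_x$ be the law of $(X_{T_x+t})_{t\ge0}$. If the process is a diffusion, then its kernel must agree with this one on $\mathcal S$. Local maxima are not required to be strict. Consider the following properties.
\begin{itemize}
\item[(A)] For every $j\ge0$ the sequence $\{X_{k2^{-j}}\}$ is a monotone Markov chain.
\item[(B)] Almost surely the path is constant on no interval.
\item[(C)] Almost surely no two local maxima, at different times, have the same value in $(l,r)$.
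\end{itemize}

\begin{lemma}\label{lemdiff}
If the process is a diffusion, then (B) and (C) hold, and for all $\delta>0$ and $y$ the conditional probability $P(X_\delta>y\,|\,\F_0)$ is a nondecreasing function of $X_0$.
\end{lemma}
\pf Each $P_x$ with $x\in\mathcal S$ is the law of the path after a stopping time, so it is strong Markov with the same kernel. Let $x<x'$, and take independent paths with laws $P_x$ and $P_{x'}$. Let $\tau$ be their first meeting time. Given either path, $\tau$ is a stopping time for the other. So on $\{\tau\le\delta\}$ their values at time $\delta$ have the same distribution. On $\{\tau>\delta\}$ the first path is still below the second. Hence $P_x(\omega_\delta>y)\le P_{x'}(\omega_\delta>y)$.

For (B), let $\sigma=\inf\{t>0:X_t\ne X_0\}$. Then $X_\sigma=X_0$, and after $\sigma$ the path leaves this point immediately. So almost surely $P_{X_0}$ is carried by paths that leave their starting point immediately. The Markov property at time $0$ now gives $\sigma=0$. By stationarity the same holds at all rational times.

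For (C), let $x\in(l,r)$ and $\sigma=\inf\{t\ge T_x:X_t>x\}$. Then $X_\sigma=x$, so $P_x$ is carried by paths that exceed $x$ at arbitrarily small times. Suppose that two local maxima at positive times have the same value $x\in(l,r)$. Then there are rationals $0<a<b<c<c'$ such that $x$ is the maximum on $[a,b]$ and on $[c,c']$, and is attained in $(c,c')$. Let $T$ be the first time $t\ge c$ with $X_t=\max_{[a,b]}X$. Then $T<c'$, and the path does not exceed $X_T$ immediately after $T$. By the strong Markov property this has probability zero for each choice of the rationals. Stationarity extends the conclusion to all times. \qed

\begin{lemma}\label{lemdiffconv}
If (A), (B) and (C) hold, then the process is a diffusion.
\end{lemma}
\pf Let $f$ be bounded, continuous and nondecreasing, and let $\lambda>0$. The past at dyadic times generates $\F_0$. So by (A) and martingale convergence, $E(f(X_t)\,|\,\F_0)$ is a nondecreasing function of $X_0$ for every dyadic $t\ge0$. Approximating by Riemann sums, we find a bounded nondecreasing $u$ with
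$$
E(Z\,|\,\F_0)=u(X_0),\qquad Z=\int_0^\infty e^{-\lambda t}f(X_t)\,dt .
$$
For rational $a\ge0$ it follows that
\begin{equation}\label{mart}
E(Z\,|\,\F_a)=\int_0^ae^{-\lambda t}f(X_t)\,dt+e^{-\lambda a}u(X_a).
\end{equation}
Let $M_t$ be the right continuous version of $E(Z\,|\,\F_{t+})$. Almost surely, for all $t>0$, the values $M_t$ and $M_{t-}$ are the limits of (\ref{mart}) as $a\downarrow t$ and $a\uparrow t$. The statement on $M_t$ also holds at $t=0$.

We show that $u$ is continuous at every $x\in(l,r)$. Almost surely $x$ is not the value of a local maximum. Otherwise, by Poincar\'e recurrence, it would be the value of two, contrary to (C). Work on the event $\{X_0<x\}$, which has positive probability, and put $T=T_x$. Before $T$ the path is below $x$. Since $T$ is not a local maximum, there are rationals $a\downarrow T$ with $X_a>x$. Therefore
$$
M_T-M_{T-}=e^{-\lambda T}\bigl(u(x+)-u(x-)\bigr).
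$$
The first times at which $X_t\ge x-1/k$ increase to $T$ and are smaller than $T$. By optional stopping, $E(M_T-M_{T-};X_0<x)=0$. Hence $u(x+)=u(x-)$.

Let $\bar u$ be the continuous extension of $u|_{(l,r)}$ to $\mathcal S$. By (B) the times at which $X_t\in(l,r)$ form a dense open set. Letting $a\downarrow t$ through such times, we see that $M_t$ is given for all $t\ge0$ by the right side of (\ref{mart}), with $t$ for $a$ and $\bar u$ for $u$. So for every stopping time $T$, on $\{T<\infty\}$,
\begin{equation}\label{laplace}
E\Bigl(\int_0^\infty e^{-\lambda t}f(X_{T+t})\,dt\Bigm|\F_{T+}\Bigr)=\bar u(X_T).
\end{equation}
Let $p_t(x,\cdot)$ be the law of $\omega_t$ under $P_x$. The choice $T=T_x$ shows that $\bar u(x)=\int_0^\infty e^{-\lambda t}p_tf(x)\,dt$ for every $x\in\mathcal S$.

Apply (\ref{laplace}) to all rational $\lambda>0$ and a countable family of functions $f$ that determines probability measures. By continuity in $t$ and uniqueness of Laplace transforms, the conditional law of $X_{T+t}$ given $\F_{T+}$ is $p_t(X_T,\cdot)$. Using this successively at the stopping times $T+t_1<T+t_2<\cdots$, we see that the conditional finite dimensional distributions after $T$ are the products of the kernels $p_t$, started at $X_T$. The choice $T=T_x$ shows that these products, started at $x$, are the finite dimensional distributions of $P_x$. \qed

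The next lemma supplies the planar examples. Let $\Theta$ be the set of measurable $\eta:[1,2]\to[0,1]$, modulo null sets, with the weak$^*$ topology of $L^\infty$. It is compact and metrizable. Both the indicator functions and their complement are dense in $\Theta$.

\begin{lemma}\label{lemplane}
For $\eta\in\Theta$ there are stationary and ergodic processes $\{X^\eta_t\}$ with continuous paths in $\R^2$ and ergodic samples, with these properties.
\begin{enumerate}
\item If $\eta$ is an indicator, then $\{X_t^\eta\}$ is a diffusion.
\item If it is not, then neither the process nor its sample is Markov.
\item The probability of any event determined by a finite record is continuous in $\eta$.
\end{enumerate}
\end{lemma}
\pf Let $\{W_t\}$ be a stationary reflecting Brownian motion on $[1,2]$, and put $Z_k=W_{(k+1)\pi}$. Given $W$, let the $Y_k\in\{0,1\}$ be independent with $P(Y_k=1\,|\,W)=\eta(Z_k)$. In complex notation, for $k\in\mathbb Z$ and $0\le\tau\le1$, put
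$$
\Xi_{(2k+\tau)\pi}=W_{(k+\tau)\pi}\,e^{i\pi\tau},\qquad
\Xi_{(2k+1+\tau)\pi}=-Z_k\exp\bigl(i\pi\tau^{1+Y_k}\bigr).
$$
So the point circles an annulus. Its radius diffuses in the upper half. In the lower half its radius is frozen, and it follows one of two timetables, selected by $Y_k$. Let $\zeta$ be uniform on $[0,2\pi)$ and independent of the rest, and put $X_t=\Xi_{t+\zeta}$. The successive circuits form a mixing stationary sequence, and $\{X_t\}$ is a factor of its suspension with constant height $2\pi$. So it is stationary and ergodic. Since $2\pi$ is irrational, its sample is ergodic too.

The pair consisting of the phase $t+\zeta$ modulo $2\pi$ and the radius is a Feller process. If $\eta$ is an indicator, then $Y_k=\eta(Z_k)$, and $X_t$ is the image of this pair under a Borel bijection onto the annulus. This bijection keeps paths continuous, so $\{X_t\}$ is a diffusion.

If $\eta$ is not an indicator, then with positive probability $X_0=-ze^{i\pi a}$ with $0<\eta(z)<1$ and $1/3<a<4/9$. Given such an $X_0$, both timetables have positive probability. Both $a$ and $\sqrt a$ lie in $(1/\pi,1-1/\pi)$. So under the two timetables $X_{\pm1}$ equals, respectively,
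$$
-z\exp\bigl(i\pi(a\pm1/\pi)\bigr)\quad\mbox{and}\quad -z\exp\bigl(i\pi(\sqrt a\pm1/\pi)^2\bigr).
$$
For each sign these differ for all but at most one $a$. So $X_{-1}$ and $X_1$ both reveal the timetable, and they are not conditionally independent given $X_0$.

A finite record involves only $\zeta$, $W$ and $Y_0,\dots,Y_N$ for some $N$, and $(Z_0,\dots,Z_N)$ has a density. So the probability of an event determined by it has the form
$$
\sum_{y\in\{0,1\}^{N+1}}\int h_y(z_0,\dots,z_N)\prod_{k=0}^N\eta(z_k)^{y_k}(1-\eta(z_k))^{1-y_k}\,dz,
$$
where the $h_y$ are integrable and do not depend on $\eta$. Approximating each $h_y$ in $L^1$ by sums of products of functions of one variable gives the third property. \qed

\noindent{\bf Proof of Theorem~\ref{thm2}:}
Let $d=1$. Use the checks of Lemma~\ref{lemmonocheck} for all $\delta=2^{-j}$, together with two checks that do not depend on $\eps$. The first is the event that the record is not constant but is constant on some subinterval. The second is the event that the record has two local maxima at different interior times, with the same value, which lies strictly between its minimum and its maximum. Both events are Borel, since they can be expressed through maxima and minima over intervals with rational ends.

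By Lemma~\ref{lemdiff} all these checks are safe for the nonconstant diffusions. They are plainly safe for constant processes too. If an ergodic process is not a diffusion, then it is nonconstant, and by Lemma~\ref{lemdiffconv} it violates (A), (B) or (C). In the first case a check of Lemma~\ref{lemmonocheck} fires. In the other two cases the ergodic theorem shows that almost surely a violation occurs at positive times, so one of the two new checks fires. Lemma~\ref{lemcheck} gives the classification.

For $d\ge2$, embed the plane in $\R^d$ and apply Lemma~\ref{lembaire} to the family of Lemma~\ref{lemplane}. This covers both kinds of schemes, because the sample up to time $n$ is part of the record. \qed

\noindent{\bf Proof of Theorem~\ref{thm3}:}
Map the samples of Lemma~\ref{lemplane} to the line by a Borel isomorphism of $\R^2$ onto $\R$. The resulting ergodic sequence is a Markov chain exactly when $\eta$ is an indicator. So Lemma~\ref{lembaire} gives the first statement.

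For the second, let $\{U_t\}$ be a stationary reflecting Brownian motion on $[0,1]$. On the nondecreasing functions $F:[0,1]\to[0,1]$, modulo null sets, use as distance the Lebesgue measure of $\{F\ne F'\}$. This metric is complete. Let $\Theta$ now be the closure of the increasing homeomorphisms, and put $X^F_k=F(U_k)$. These sequences are stationary and ergodic. The probability of an event determined by the record at time $n$ is Lipschitz in $F$, with constant $n+1$.

The homeomorphisms are dense, and they give samples of diffusions. The strictly increasing functions with exactly one jump, located in $(0,1)$, belong to $\Theta$, because the jump can be bridged on a short interval. They are dense, because a jump can be inserted on a short interval. For such an $F$ the marginal gives no mass to an open interval that has positive mass on both sides. An ergodic process with continuous paths would have to cross this interval, and so would spend positive time in it. Hence $\{X^F_k\}$ is not the sample of an ergodic diffusion. Lemma~\ref{lembaire} applies once more. \qed

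\section{Appendix}

For completeness we prove three standard facts that were used above. The first is a form of the Azuma--Hoeffding inequality.

\begin{lemma}\label{lemazuma}
Let $C,\eps,\ell>0$, with $\ell$ an integer in discrete time. Let $\xi_t$, $t\ge t_0$, be a measurable process with $|\xi_t|\le C$. Suppose that $\xi_t$ is $\F_{t+\ell}$-measurable and $E(\xi_t\,|\,\F_t)\le0$. Then for $n\ge2C\ell/\eps$,
$$
P(\av_n\xi_t>\eps)\le\exp\bigl(-\lfloor n/\ell\rfloor\eps^2/(8C^2)\bigr).
$$
In particular $\sum_{n\ge n_0}P(\av_n\xi_t>\eps)\le\eps$ for some $n_0$ depending only on $C$, $\eps$ and $\ell$. The same bounds hold if the hypotheses are satisfied in reversed time.
\end{lemma}
\pf By scaling assume $C=1$. Put $N=\lfloor n/\ell\rfloor$; we may assume $N\ge1$. Let $\bar\xi$ be the average over $[t_0,t_0+N\ell)$. If $\av_n\xi_t>\eps$, then $\bar\xi>\eps/2$. Now $N\bar\xi$ is the mean, over $0\le a<\ell$, of the sums $\sum_{k<N}\xi_{t_0+a+k\ell}$. For $\theta>0$, convexity gives
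$$
E(e^{\theta\xi_t}\,|\,\F_t)\le\cosh\theta\le e^{\theta^2/2}.
$$
Successive conditioning in each sum, followed by Jensen's inequality in $a$, yields $Ee^{\theta N\bar\xi}\le e^{N\theta^2/2}$. Apply Markov's inequality with $\theta=\eps/2$. The bound concerns one $n$ at a time, so the direction of time is immaterial. \qed

\begin{lemma}\label{lemdom}
Let $K$ be a self-adjoint operator on $L^2$ of a probability space, with spectrum in $[0,1]$ and $K1=1$. Suppose that $R_k=\psi_k(K)$ preserves nonnegativity for all integers $k\ge1$. If $f,g\ge0$ are bounded and $R_1f\le R_1g$ almost everywhere on $\{f>0\}$, then $R_1f\le R_1g$ almost everywhere.
\end{lemma}
\pf Put $h=R_1(f-g)$ and $w=h^+$, so that $wf=0$. The operators $kR_{k+1}$ converge strongly to the spectral projection $\Pi$ of $K$ on $(0,1]$. This projection preserves nonnegativity and integrals, and $\Pi h=h$. So $\Pi w\ge w$, and therefore $\Pi w=w$.

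The resolvent identity gives $R_{k+1}(f-g)=h-kR_{k+1}h$. Using $h=w-h^-$ and $\|R_{k+1}\|\le1/(k+1)$, we get
\begin{align*}
\langle kR_{k+1}w,f-g\rangle&=k\|w\|^2-k^2\langle w,R_{k+1}w\rangle+k^2\langle w,R_{k+1}h^-\rangle\\
&\ge\frac{k}{k+1}\|w\|^2 .
\end{align*}
Letting $k\to\infty$ gives $\|w\|^2\le\langle w,f-g\rangle\le0$. \qed

\begin{lemma}\label{lembaire}
Let a family of processes be indexed by a nonempty complete metric space $\Theta$. Suppose that the probability of every event determined by a finite record is continuous in $\theta$. If $\Theta_1\subset\Theta$ and its complement are both dense, then no scheme has $P_\theta(g_n=\mbox{YES})\to1_{\Theta_1}(\theta)$ for all $\theta$.
\end{lemma}
\pf By Baire's theorem a pointwise limit of continuous functions on $\Theta$ has a point of continuity. The function $1_{\Theta_1}$ has none. \qed

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{2em}\setlength{\itemindent}{-2em}\setlength{\itemsep}{0pt}}
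\item A\"{\i}t-Sahalia, Y. (2002) Telling from discrete data whether the underlying continuous-time model is a diffusion. {\it J. Finance} 57, 2075--2112.
\item A\"{\i}t-Sahalia, Y., Fan, J. and Jiang, J. (2010) Nonparametric tests of the Markov hypothesis in continuous-time models. {\it Ann. Statist.} 38, 3129--3163.
\item Bailey, D. H. (1976) {\it Sequential Schemes for Classifying and Predicting Ergodic Processes.} Ph.D. thesis, Stanford University.
\item Boeken, P., Skapinakis, E., Genin, K. and Mooij, J. M. (2026) Topological criteria for hypothesis testing with finite-precision measurements. arXiv:2601.13946.
\item Florens, J.-P., Renault, E. and Touzi, N. (1998) Testing for embeddability by stationary reversible continuous-time Markov processes. {\it Econometric Theory} 14, 744--769.
\item Gantmacher, F. R. and Krein, M. G. (2002) {\it Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems}, revised edition. AMS Chelsea.
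\item Hobson, D. G. (1998) Volatility misspecification, option pricing and superreplication via coupling. {\it Ann. Appl. Probab.} 8, 193--205.
\item Hore, R., Soloff, J. A., Barber, R. F. and Samworth, R. J. (2025) Testing conditional independence under isotonicity. arXiv:2501.06133.
\item It\^o, K. and McKean, H. P. (1965) {\it Diffusion Processes and Their Sample Paths.} Springer.
\item Kallenberg, O. (2002) {\it Foundations of Modern Probability}, second edition. Springer.
\item Karlin, S. and McGregor, J. (1959) Coincidence probabilities. {\it Pacific J. Math.} 9, 1141--1164.
\item Kotani, S. and Watanabe, S. (1982) Krein's spectral theory of strings and generalized diffusion processes. {\it Lecture Notes in Math.} 923, 235--259.
\item Lejay, A. (2016) The snapping out Brownian motion. {\it Ann. Appl. Probab.} 26, 1727--1742.
\item Lowther, G. (2009) Limits of one-dimensional diffusions. {\it Ann. Probab.} 37, 78--106.
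\item Lyons, T. J. and Zheng, W. (1988) A crossing estimate for the canonical process on a Dirichlet space and a tightness result. {\it Ast\'erisque} 157--158, 249--271.
\item Morvai, G. and Weiss, B. (2005) On classifying processes. {\it Bernoulli} 11, 523--532.
\item Morvai, G. and Weiss, B. (2011) Testing stationary processes for independence. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} 47, 1219--1225.
\item Nobel, A. B. (2006) Hypothesis testing for families of ergodic processes. {\it Bernoulli} 12, 251--269.
\item Ryabko, D. (2012) Testing composite hypotheses about discrete ergodic processes. {\it TEST} 21, 317--329.
\item Shah, R. D. and Peters, J. (2020) The hardness of conditional independence testing and the generalised covariance measure. {\it Ann. Statist.} 48, 1514--1538.
\item Sutherland, D. J. (2026) Conditional independence is not (quite) pointwise testable. arXiv:2609.24221.
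\end{list}

\end{document}
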